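\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{basicfacts}[equation]{Basic~Facts}
\newtheorem{remark}[equation]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\sO}{\mathcal O}
\newcommand{\dd}{\mathfrak d}
\newcommand{\one}{\mathbf 1}
\newcommand{\vt}{\vartheta}
\newcommand{\ep}{\varepsilon}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Bl}{Bl}

\title[Blowups of Sklyanin hypersurfaces]{Ring-theoretic blowups of Sklyanin hypersurfaces:\\ birational transformations in higher dimension}
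\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 14A22, 16S38; Secondary: 14E05, 14H52, 16P40, 16W50}
\keywords{Noncommutative projective geometry, Sklyanin algebras, noncommutative blowing up, secant varieties, difference operators}

\begin{document}

\begin{abstract}
Rogalski, Sierra and Stafford showed that a one-point blowup of a smooth Van den Bergh quadric is a two-point blowup of a Sklyanin plane, in characteristic zero and for a translation of infinite order. We extend their theorem to every even dimension and remove all three hypotheses.

The Sklyanin algebra on $2m+2$ generators has a pencil of central hypersurfaces of degree $m+1$. We show that the blowup of any member of this pencil, at any point of the elliptic curve, is isomorphic as a graded ring to the blowup of a Sklyanin $\PP^{2m}$ along two partial secant varieties. These rings are noetherian domains with the classical Hilbert function, and the isomorphisms fit together over the whole pencil.
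\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{INTRO}

We work over an algebraically closed field $\kk$ of arbitrary characteristic, and fix an elliptic curve $E$ over $\kk$. A graded domain $A$ of polynomial growth has a graded quotient ring $Q_{gr}(A)$. Its degree zero part $D(A)$ is the \emph{function skewfield} of $A$, and two such domains are \emph{birational} when their function skewfields are isomorphic. The $d$-th Veronese ring of $A$ is written $A^{(d)}$.

Artin's proposed classification of noncommutative surfaces \cite{Ar} raises the question of how birational algebras are related. For surfaces containing an elliptic curve there are ring-theoretic operations of blowing up \cite{Ro} and blowing down \cite{RSS1}. With these, Rogalski, Sierra and Stafford \cite[Theorem~1.2]{RSS2} obtained a noncommutative form of the projection of a quadric from one of its points. If $X$ is a Van den Bergh quadric and $r\in E$, they find a three-dimensional Sklyanin algebra $S$ and points $p,q\in E$ such that
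\begin{equation}\label{RSS}
\Bl_r(X^{(2)})\ \cong\ \Bl_{p+q}(S^{(3)}).
\end{equation}
They assume that $X$ is smooth, that the associated translation has infinite order and that $\operatorname{char}\kk=0$, and they conjecture that the last condition is unnecessary.

The classical projection is the first of an infinite series. Embed $E$ in $\PP^{2m+1}$ by a complete linear system. The effective divisors of degree $m+1$ with a given sum span $m$-planes, and these sweep out a determinantal hypersurface $Y$ of degree $m+1$. As the sum varies, $Y$ moves in a pencil; see \cite{Fi} for background on such secant varieties. A point $r\in E$ has multiplicity $m$ on $Y$, and projection from $r$ gives
\begin{equation}\label{classical}
\begin{split}\xymatrix{
&\Bl_rY\ \cong\ \Bl_{Z_p\cup Z_q}\PP^{2m}\ar[ld]\ar[rd]&\\
Y\ar@{-->}[rr]&&\PP^{2m}.}
\end{split}
\end{equation}
Here $Z_p\subset\PP^{2m}$ is swept out by the spans of the divisors of degree $m$ and sum $p$. It has codimension two, and it is the point $p$ when $m=1$. Our aim is a noncommutative version of \eqref{classical} for every $m$.

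We describe the rings involved, leaving precise definitions to Sections~\ref{SKLYANIN}--\ref{TRANSFORM}. For $\eta\in E$ with $n\eta\ne0$, let $Q_n(E,\eta)$ be the Sklyanin algebra on $n$ generators \cite{OF,TV}. The algebra $Q=Q_{2m+2}(E,\eta)$ has a distinguished pencil of central elements $\Omega$ of degree $m+1$, and we call the factor rings $X=Q/\Omega Q$ \emph{Sklyanin hypersurfaces}. As in \cite{Ro,RSS2}, a blowup is a subring of the anticanonical Veronese ring. The ring $\Bl_r(X^{(m+1)})$ is generated by the forms of degree $m+1$ that vanish to order $m$ at $r$. For $S=Q_{2m+1}(E,\eta')$, the ring $\Bl_{p+q}(S^{(2m+1)})$ is generated by the forms of degree $2m+1$ that vanish on $Z_p$ and $Z_q$, counted with multiplicity if $p=q$. For $m=1$ these are the rings in \eqref{RSS}.

Our main result is the following.

\begin{theorem}\label{ithm:main} {\rm(}See Theorem~\ref{thm:main}{\rm)}
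Let $m\ge1$ and let $\eta,\eta'\in E$ satisfy $(2m+2)\eta=(2m+1)\eta'\ne0$. Let $X$ be any Sklyanin hypersurface in $Q_{2m+2}(E,\eta)$, and set $S=Q_{2m+1}(E,\eta')$. Then for every $r\in E$ there are explicit points $p,q\in E$ and an isomorphism of graded algebras
\[\Bl_r(X^{(m+1)})\ \cong\ \Bl_{p+q}(S^{(2m+1)}).\]
The ring $X$ is a domain, and the isomorphism extends to the graded quotient rings of $X^{(m+1)}$ and $S^{(2m+1)}$.
\end{theorem}

\begin{corollary}\label{icor}
Every Sklyanin hypersurface is birational to a Sklyanin algebra.\qed
\end{corollary}

The case $m=1$ of Theorem~\ref{ithm:main} is \eqref{RSS}, freed of its three hypotheses. For $m=1$ the corollary is due to Van den Bergh and Presotto \cite{StV,PV,Pr}. Also in dimension two, Rains \cite{Ra1,Ra2} constructed the corresponding equivalences between categories of sheaves, with no restriction on the characteristic or the translation. The principal novelty is therefore the case $m\ge2$. The closest earlier work in higher dimension that we know is that of Feigin and Odesskii \cite{OF,Od}, who found the central elements and the connection with secant varieties, and that of Polishchuk \cite{Po} on birational maps between the Poisson limits of elliptic algebras.

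The proof of \eqref{RSS} in \cite{RSS2} goes through the intersection theory of lines on a surface, so a different method is needed here. We write the equation of $X$ as $\Omega=Fv+G$, where $F$ and $G$ come from $S$ and $v$ is a linear form that does not vanish at $r$. In degree one our isomorphism is multiplication by $F$. There are two difficulties: to determine the image of this map, and to show that it respects products. For both we use the difference operators of Feigin and Odesskii. The image is found from a lower bound on Hilbert functions of secant varieties (Lemma~\ref{lem:count}), and multiplicativity comes down to the residue theorem on $E$.

Theorem~\ref{ithm:main} has a converse, and the rings that occur in it are well behaved.

\begin{proposition}\label{iprop} {\rm(}Propositions~\ref{prop:converse} and~\ref{prop:noeth}{\rm)}
Every ring $\Bl_{p+q}(S^{(2m+1)})$, including those with $p=q$, is a one-point blowup of a Sklyanin hypersurface. It is a noetherian domain whose Hilbert function depends only on $m$.
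\end{proposition}

Because the isomorphism is explicit, we can also let $\Omega$ vary. This gives a companion result in odd dimension, in which the ambient Sklyanin space is blown up.

\begin{theorem}\label{ithm:pencil} {\rm(}Theorem~\ref{thm:pencil}{\rm)}
Let $Q=Q_{2m+2}(E,\eta)$. Then $\Bl_r(Q^{(m+1)})$ is isomorphic to the subalgebra of $S[t_0,t_1]$ generated by the forms of bidegree $(2m+1,1)$ that, over each member of the pencil, vanish on the corresponding $Z_p\cup Z_q$.
\end{theorem}

\begin{remark}
We close by saying which ingredients are borrowed. The operators $\rho_c$ of Section~\ref{SECANT} are those of \cite{OF,Od}; difference operators are also the basis of Rains's treatment of surfaces. The monomials of Lemma~\ref{lem:monomials}, and the fact that $Q_n(E,\eta)$ is a domain with the Hilbert series of a polynomial ring, are due to Tate and Van den Bergh \cite{TV}. We reprove these in the form that we need. Reduction to finite fields, as a way of proving the noetherian property, comes from \cite{ATV,TV}. The residue calculation in Lemma~\ref{lem:central} is an elliptic form of one familiar for Yangians \cite{GKLO}. We do not attempt a higher-dimensional version of the recognition theorem \cite[Theorem~1.4]{RSS2}.
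\end{remark}

\section{Sklyanin algebras and their monomials}\label{SKLYANIN}

In this section we present Sklyanin algebras in a way that is adapted to projection from a point, and describe the forms that vanish to a given order there. We begin with theta functions. Over $\mathbb C$ the reader may take $\vt$ to be Jacobi's odd theta function and parameters to be complex numbers. In general we use the following standard substitute; compare \cite{Ra3}.

\begin{notation}\label{not:theta}
A \emph{parameter} is an element of the free abelian group on the set $E(\kk)$. It has a value in $E$, which we denote by the same letter. An integer linear combination $\ell$ of variables and parameters defines a homomorphism $\ell:E^N\to E$, with one factor for each variable and each basic parameter in use. Rigidify $\sO_E(0)$ at the origin. By the theorem of the cube, the rigidified bundle $\bigotimes_i\ell_i^*\sO_E(0)^{e_i}$ depends, up to a unique isomorphism, only on the quadratic form $\sum e_i\ell_i^2$.

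Now give the parameters their values. A rational section of the resulting bundle is a \emph{theta function of type} $\sum e_i\ell_i^2$. The forms in the parameters alone make up a free abelian group, so we may trivialise the corresponding lines multiplicatively and ignore such forms in a type. Since all the identifications are unique, theta functions can be multiplied, and linear forms can be substituted for their variables, according to the usual rules. Their finite sums form a commutative domain, graded by type, and those of type zero are the rational functions. The pullback along $\ell$ of the canonical section of $\sO_E(0)$ is written $\vt(\ell)$. It satisfies $\vt(-\ell)=-\vt(\ell)$.
\end{notation}

For $n\ge1$ let $\Theta_n(\lambda)$ be the space of regular theta functions in one variable $z$ of type $nz^2-2\lambda z$. These are the sections of a line bundle of degree $n$, and the zeros of each nonzero section add up to $\lambda$. If $k_1,\dots,k_n$ is a basis, then comparing types and zeros gives the classical identity
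\begin{equation}\label{FS}
\det\bigl(k_l(x_i)\bigr)\ \doteq\ \vt(x_1+\dots+x_n-\lambda)\prod_{i<j}\vt(x_i-x_j).
\end{equation}
Here and below, $\doteq$ means equality up to a factor in $\kk^\times$.

\begin{definition}\label{def:A}
Fix a parameter $h$ with nonzero value. Regard the elements of
\[\Theta_n(\lambda+2(d-1)h)\otimes\dots\otimes\Theta_n(\lambda+2h)\otimes\Theta_n(\lambda)\]
as functions of $z_d,\dots,z_1$. Let $A^n_d(\lambda)$ be the quotient of this space by the relations
\begin{equation}\label{relation}
\frac{\vt(z_{l+1}-z_l-h)}{\vt(z_{l+1}-z_l)}\bigl(\xi(z_{l+1})\zeta(z_l)-\zeta(z_{l+1})\xi(z_l)\bigr),\qquad \xi,\zeta\in\Theta_n(\lambda+(2l-1)h),
\end{equation}
imposed on each pair of adjacent factors. We also put $A^0_0=\kk$ and $A^0_d=0$ for $d>0$.
\end{definition}

\begin{basicfacts}\label{facts}
The following operations visibly respect \eqref{relation}.
\begin{enumerate}
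\item Tensor product gives an associative multiplication $A^n_e(\lambda+2dh)\otimes A^n_d(\lambda)\to A^n_{d+e}(\lambda)$. In a product, the parameter of the rightmost factor determines the others, so we often omit them. In this spirit we write $V$ for any of the spaces $\Theta_n(\,\cdot\,)$, and $V(r)$ for its subspace of functions vanishing at $r$.
\item Substituting $z_l-u$ for each $z_l$ gives an isomorphism $f\mapsto f^{[u]}$ from $A^n_d(\lambda)$ to $A^n_d(\lambda+nu)$.
\item Multiplication by $\prod_l\vt(z_l-r)$ gives a map $\iota_r:A^{n-1}_d(\lambda-r)\to A^n_d(\lambda)$. It respects products, and for $n\geq2$ its image is $V(r)^d$.
\item Substituting $-z_{d+1-l}$ for each $z_l$ gives an isomorphism $A^n_d(\lambda)\to A^n_d(-\lambda-2(d-1)h)$ that reverses products.
\end{enumerate}
\end{basicfacts}

Suppose that $n\ge3$ and $h=n\eta$. The \emph{Sklyanin algebra} is
\[Q_n(E,\eta)=\bigoplus_{d\ge0}A^n_d(\lambda),\qquad f\cdot f'=f^{[2d\eta]}f'\quad\text{for }\deg f'=d.\]
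Up to isomorphism it depends only on the value of $\eta$. This is the definition of \cite{TV}; see \cite[Section~3]{CKS} for a comparison with that of \cite{OF}. For $n=3$ and $n=4$ we get the usual Sklyanin algebras \cite{ATV,SS}, and the associated automorphism of $E$ is translation by $\pm(n-2)\eta$. Thus the condition $\sigma^3=\alpha^2$ of \cite{RSS2} is our condition $3\eta'=4\eta$.

We think of $V^iV(r)^{d-i}$ as the space of forms of degree $d$ that vanish to order $d-i$ at $r$. For $a\in\NN^n$ put $|a|=\sum a_i$, and let $\ep_1,\dots,\ep_n$ be the standard basis of $\ZZ^n$.

\begin{lemma}\label{lem:monomials}
Let $n\ge2$ and let $r$ be a parameter. There are elements $y^a\in A^n_{|a|}(\lambda)$, for $a\in\NN^n$, such that
\[V^iV(r)^{d-i}=\operatorname{span}\{y^a:|a|=d,\ a_1\le i\}\qquad(0\le i\le d).\]
In particular $\dim A^n_d(\lambda)\le\binom{n+d-1}d$. Moreover $V(r+h)V=VV(r)$.
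\end{lemma}

\begin{proof}
The group $E/\ZZ h$ is infinite. So we can choose $r_1=r,r_2,\dots,r_n$, distinct in this group, with $\sum r_l\ne\lambda$ in it. Then evaluation at the $n$ points $r_l+a_lh$ is an isomorphism on $\Theta_n(\lambda+bh)$ for every $a\in\NN^n$ and $b\in\ZZ$. Let $y_1(a),\dots,y_n(a)$ be the basis of $\Theta_n(\lambda+2|a|h)$ dual to these evaluations; it is defined up to scalars.

Fix $a$ and $i\ne j$. Let $\xi,\zeta$ be a basis for the functions in $\Theta_n(\lambda+(2|a|+1)h)$ that vanish at $r_l+a_lh$ for all $l\ne i,j$. In the resulting relation \eqref{relation}, the coefficient of $y_s(a+\ep_t)\otimes y_t(a)$ is the value of the relation at $(r_s+a_sh+\delta_{st}h,\ r_t+a_th)$. This is nonzero exactly when $\{s,t\}=\{i,j\}$. Hence
\[y_j(a+\ep_i)\,y_i(a)\ \doteq\ y_i(a+\ep_j)\,y_j(a).\]
The rules $y^0=1$ and $y^{a+\ep_i}\doteq y_i(a)y^a$ therefore define $y^a$ up to a nonzero scalar. Now $V$ is spanned by the $y_i(a)$ for every $a$, and $V(r)$ is spanned by $y_2(a),\dots,y_n(a)$ when $a_1=0$. The first two assertions follow by induction on $d$.

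It also follows that $VV(r)$ has codimension at most one in $A^n_2(\lambda)$. By Basic Facts~\ref{facts}(4), so does $V(r+h)V$. Evaluation at $(r+h,r)$ is a nonzero functional on $A^n_2(\lambda)$ that kills both spaces, so they are equal.
\end{proof}

\section{Secant ideals}\label{SECANT}

We now define the ideals of the partial secant varieties and estimate their size. Fix $c\ge1$ and variables $x=(x_1,\dots,x_c)$, and put $\Sigma=x_1+\dots+x_c$ and $\one=(1,\dots,1)$. Adjoin to the ring of theta functions in $x$ commuting invertible elements $T_1,\dots,T_c$ with
\[\varphi(x)\,T_i=T_i\,\varphi(x+h\ep_i).\]
The resulting skew Laurent ring is a domain. For $f\in V$ put
\[\rho_c(f)=\sum_{i=1}^cT_i\,\frac{f(x_i)}{\prod_{j\ne i}\vt(x_i-x_j)},\]
and extend $\rho_c$ multiplicatively to tensors.

For a tensor $f$ of degree $d$, write $\rho_c(f)=\sum_{|e|=d}T^ef_e(x)$. The \emph{coefficient} $f_e$ is a sum over the words $(i_1,\dots,i_d)$ with $\sum_l\ep_{i_l}=e$. If $x^{(l)}=x+h(\ep_{i_1}+\dots+\ep_{i_{l-1}})$, then such a word contributes
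\begin{equation}\label{word}
f\bigl(x^{(d)}_{i_d},\dots,x^{(1)}_{i_1}\bigr)\Big/\prod_{l=1}^d\prod_{j\ne i_l}\vt\bigl(x^{(l)}_{i_l}-x^{(l)}_j\bigr).
\end{equation}
Interchanging adjacent letters does not alter the type of \eqref{word}, so $f_e$ is a theta function. Its poles lie on the \emph{shifted diagonals} $x_i-x_j\in\ZZ h$, $i\neq j$.

If $f$ is the relation \eqref{relation}, then the word $(i,i)$ contributes zero, and the contributions of $(i,j)$ and $(j,i)$ cancel. Thus $\rho_c$ is defined on $A^n_d(\lambda)$. We also note that
\begin{equation}\label{gamma}
\rho_c\circ\iota_r=\gamma\circ\rho_c,
\end{equation}
where $\gamma$ is the automorphism that fixes the theta functions and sends $T_i$ to $T_i\,\vt(x_i-r)$.

\begin{definition}\label{def:I}
Let $\dd$ be a nonzero effective divisor on $E$. The \emph{secant ideal} $I_c(\dd)\subseteq\bigoplus_dA^n_d(\lambda)$ consists of the elements all of whose coefficients vanish along the divisor $\Sigma^*\dd$ of $E^c$. It is closed under multiplication on the left.
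\end{definition}

For $c=1$ the only coefficient of $f$ is $f(x+(d-1)h,\dots,x+h,x)$, which is the image of $f$ in the twisted homogeneous coordinate ring of $E$. So $I_1(\dd)$ consists of the forms that vanish on $\dd$ in the usual sense. In general $I_c(p)$ represents the union of the spans of the divisors of degree $c$ and sum $p$.

Classically such a union is cut out by minors, and the next lemma gives their analogues. Let $1\le j<n$ and $k_1,\dots,k_j\in\Theta_{n-j}(\lambda+(j-1)h-\mu)$, and put
\begin{equation}\label{minor}
\Delta(\mu;k_1,\dots,k_j)=\vt(z_1+\dots+z_j-\mu)\prod_{l>l'}\vt(z_l-z_{l'}-h)\prod_lk_l(z_l).
\end{equation}
This function is regular of type $\sum_l\bigl(nz_l^2-2(\lambda+2(l-1)h)z_l\bigr)$, so it defines an element of $A^n_j(\lambda)$.

\begin{lemma}\label{lem:minor}
We have
\[\rho_c\,\Delta(\mu;k_1,\dots,k_j)=\sum_B\Bigl(\prod_{i\in B}T_i\Bigr)\,
\frac{\vt\bigl(\sum_{i\in B}x_i-\mu\bigr)\,\det\bigl(k_l(x_i)\bigr)_{i\in B}}
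{\prod_{i<i'\text{ in }B}\vt(x_i-x_{i'})\ \prod_{i\in B,\,i'\notin B}\vt(x_i-x_{i'})},\]
where $B$ runs over the subsets of $\{1,\dots,c\}$ of size $j$. In particular this operator is zero if $c<j$.
\end{lemma}

\begin{proof}
If a letter occurs in places $l'<l$ of a word and nowhere in between, then $z_l=z_{l'}+h$, and the word contributes zero. For a word with distinct letters, the factors $\vt(z_l-z_{l'}-h)$ of \eqref{minor} cancel those factors of the denominator of \eqref{word} that involve $h$. Summing over the orderings of $B$ produces the determinant.
\end{proof}

The next lemma is the key estimate. It imitates a classical recursion, in which one projects a secant variety of $E\subset\PP^{n-1}$ from $r\in E$. The image is the secant variety of the same order in $\PP^{n-2}$, and the tangent cone at $r$ is a cone over the secant variety of one order less in $\PP^{n-3}$.

\begin{lemma}\label{lem:count}
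Let $n,c\ge2$ and $0\le i\le d$. Let $r$ be a parameter, put $\lambda_b=\lambda-2r+(2b+1)h$, and let $\dd_b$ be the translate of $\dd$ by $bh-r$. If $n=2$ or $c=2$, exclude finitely many values of $r$, depending on $d$, $\lambda$ and $\dd$. Then the image of $V^iV(r)^{d-i}$ in $A^n_d(\lambda)/I_c(\dd)$ has dimension at least
\[\dim A^{n-1}_d(\lambda-r)/I_c(\dd)\ +\ \sum_{a=1}^i\sum_{b=0}^{d-a}\dim A^{n-2}_{d-a-b}(\lambda_b)/I_{c-1}(\dd_b).\]
\end{lemma}

\begin{proof}
Choose pure tensors $v_a\in A^n_a$ and $w_b\in A^{n-1}_b(\lambda-r)$ with
\[v_a(r+(a-1)h,\dots,r+h,r)\ne0,\qquad w_b(r-h,\dots,r-bh)\ne0.\]
This is always possible for $n\ge3$, and for $n=2$ it excludes finitely many $r$. In each space on the right of the estimate choose a complement to the secant ideal. Take elements $u_0$ and $u_{ab}$ of these complements, and suppose that
\[f=\iota_r(u_0)+\sum_{a,b}v_a\;\iota_r\bigl(\iota_{r-h}(u_{ab})\,w_b\bigr)\]
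lies in $I_c(\dd)$. Since $f\in V^iV(r)^{d-i}$, it is enough to show that $u_0$ and all the $u_{ab}$ are zero. If all the $u_{ab}$ vanish, then $u_0\in I_c(\dd)$ by \eqref{gamma}, because $c\ge2$; hence $u_0=0$. So suppose that some $u_{ab}\ne0$, and take $(a,b)$ lexicographically largest with this property.

Let $e=(a+b,e')$, where $e'\in\NN^{c-1}$ and $|e'|=d-a-b$. Put $P_j=\prod_{0\le s<j}\vt(x_1+sh-r)$. Consider the contribution to $f_e$ of one word and of the summand indexed by $(a',b')$, counting $\iota_r(u_0)$ as having $a'=0$. If the letter $1$ occurs $j$ times in the first $d-a'$ places, then this contribution has the factor $P_j$. Since $j\ge a+b-a'\ge b$, the quotient $f_e/P_b$ is regular away from the shifted diagonals.

Now restrict $f_e/P_b$ to $x_1=r-bh$. A contribution survives only if $j=b$, which forces $a'=a$ and forces the last $a$ letters to be $1$. If $b\geq1$, the $b$-th occurrence of the letter $1$ is evaluated at $r-h$, so it cannot fall in the factor $\iota_{r-h}(u_{ab'})$. Hence $b'\ge b$, and $b'=b$ by maximality. The surviving words thus consist of $b$ ones, then a word in the letters $2,\dots,c$, then $a$ ones. By \eqref{word},
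\[(f_e/P_b)\big|_{x_1=r-bh}\ \doteq\ \kappa\cdot(u_{ab})_{e'}(x_2,\dots,x_c),\]
where $\kappa$ is a product of factors $\vt(x_l-r+sh)^{\pm1}$ with $l\ge2$ and $s\in\ZZ$.

The divisor $\Sigma^*\dd$ restricts to $(x_2+\dots+x_c)^*\dd_b$. For $c\ge3$, no component of the latter lies on a shifted diagonal or on the divisor of $\kappa$. For $c=2$ the same holds once finitely many $r$ are excluded. As $f_e/P_b$ vanishes along $\Sigma^*\dd$, it follows that $(u_{ab})_{e'}$ vanishes along $(x_2+\dots+x_c)^*\dd_b$. This holds for every $e'$, so $u_{ab}\in I_{c-1}(\dd_b)$, a contradiction.
\end{proof}

Inequalities between power series in $t$ will be understood coefficientwise.

\begin{proposition}\label{prop:onepoint}
Let $1\le n\le2c$ with $(n,c)\ne(1,1)$, and let $p\in E$. Then
\[\sum_dt^d\dim A^n_d(\lambda)/I_c(p)\ \ge\ H_{n,c}:=\begin{cases}(1-t)^{-n}&\text{if }n<2c,\\ (1-t^c)(1-t)^{-n}&\text{if }n=2c.\end{cases}\]
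\end{proposition}

\begin{proof}
Fix a degree $d$. If $n=1$ and $c\ge2$, or if $(n,c)=(2,1)$, we need only one element outside $I_c(p)$. The coefficient of $T_1^d$ shows that a general pure tensor will do. The same argument works for $(n,c)=(1,1)$ provided that $\lambda-p$ avoids a finite set. The inequality is also trivially true for $n=0$, with $H_{0,c}=1$.

In the remaining cases we use induction on $n$ and apply Lemma~\ref{lem:count} with $i=d$ and $r$ general. The pair $(1,1)$ arises only from $(n,c)=(3,2)$. The relevant difference is then $\lambda-p-r+(b+1)h$, which is general. It remains to note that $H_{n,c}=H_{n-1,c}+t(1-t)^{-2}H_{n-2,c-1}$.
\end{proof}

\begin{corollary}\label{cor:basis}
Let $n\ge2$. The elements $y^a$ with $|a|=d$ form a basis of $A^n_d(\lambda)$, and $I_c(p)=0$ whenever $n<2c$. A product of nonzero elements of the spaces $A^n_d$ is nonzero.
\end{corollary}

\begin{proof}
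For the first sentence, compare Lemma~\ref{lem:monomials} with Proposition~\ref{prop:onepoint}. In particular $\rho_c$ is injective for large $c$, and it takes values in a domain.
\end{proof}

\section{Sklyanin hypersurfaces}\label{HYPER}

Here we construct the pencil of central elements and show that each of its members generates a secant ideal. We then bound the size of the ideal that is to be blown up in the next section. Recall that any nonzero $\omega\in\Theta_2(\lambda+(c-1)h)$ can be written as
\begin{equation}\label{omega}
\omega\doteq\vt(z-\mu)\vt(z-\mu'),\qquad \mu+\mu'=\lambda+(c-1)h.
\end{equation}

\begin{proposition}\label{prop:hyper}
Let $c\ge1$ and $n=2c$. Then $\rho_c$ is injective on $A^n_d(\lambda)$. For each $\omega\in\Theta_2(\lambda+(c-1)h)$ there is a unique $\Omega(\omega)\in A^n_c(\lambda)$ with
\[\rho_c\,\Omega(\omega)=T^{\one}\,\omega(\Sigma).\]
If $\omega$ is as in \eqref{omega}, then the following hold.
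\begin{enumerate}
\item $\Omega(\omega)\doteq\Delta(\mu;k_1,\dots,k_c)$ for every basis $k_1,\dots,k_c$ of $\Theta_c(\mu')$.
\item $I_c(\mu)_d=A^n_{d-c}\,\Omega(\omega)$.
\item If $c\ge2$, then $\rho_{c-1}\Omega(\omega)=0$, and $\Omega(\omega)\in VV(r)^{c-1}$ for every $r$.
\item If $c\ge2$ and $h=n\eta$, then $\Omega=\Omega(\omega)$ is central in $Q=Q_n(E,\eta)$, and $Q/\Omega Q$ is a domain.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Delta$ be the minor in (1). By Lemma~\ref{lem:minor} and \eqref{FS} we have $\rho_c\Delta\doteq T^{\one}\omega(\Sigma)$, so $A^n_{d-c}\Delta\subseteq I_c(\mu)_d$. By Corollary~\ref{cor:basis} and Proposition~\ref{prop:onepoint}, the left side has dimension at least that of the right. So the two are equal. An element killed by $\rho_c$ therefore has the form $f\Delta$ with $\rho_c(f)=0$, and $\rho_c$ is injective by induction on the degree. This proves everything up to and including (2).

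For (3), use Lemma~\ref{lem:minor}, and choose the basis in (1) so that $k_1,\dots,k_{c-1}$ vanish at $r$.

For (4), note that $2c\eta=h$. If $f\in Q_1$, then
\[\rho_c(\Omega^{[2\eta]}f)=T^{\one}\omega(\Sigma-h)\rho_c(f)=T^{\one}\rho_c(f)\,\omega(\Sigma)=\rho_c(f^{[h]})\,T^{\one}\omega(\Sigma)=\rho_c(f^{[h]}\Omega).\]
So $\Omega$ is central, and $\Omega Q=I_c(\mu)$. Let $f,f'\notin\Omega Q$ be homogeneous, with $\deg f'=d$. Then $\rho_c(f')$ is nonzero on $\Sigma=\mu$, and $\rho_c(f^{[2d\eta]})$ is nonzero on $\Sigma=\mu+dh$. Taking in each the lexicographically largest exponent whose coefficient does not vanish there, we see that the product is nonzero on $\Sigma=\mu$.
\end{proof}

The rings $Q/\Omega Q$ of part (4) are the \emph{Sklyanin hypersurfaces}. For $c=2$ the elements $\Omega(\omega)$ form the usual pencil of central quadrics, so we recover all the Van den Bergh quadrics, whether smooth or not.

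\begin{proposition}\label{prop:twopoint}
Let $m\ge1$ and let $\dd$ be an effective divisor of degree two. Then
\[\sum_dt^d\dim A^{2m+1}_d(\lambda)/I_m(\dd)\ \ge\ K_m:=\frac{(1-t^m)(1-t^{m+1})}{(1-t)^{2m+1}}.\]
\end{proposition}

\begin{proof}
We have $K_1=1+2t+2t^2+\cdots$, so the case $m=1$ holds because line bundles of degree three are very ample. Let $m\ge2$, let $\dd$ consist of the points $p$ and $q$, fix $d$, and choose $r$ general.

We first consider $I_m(\dd)$ inside $A^{2m}_d(\lambda-r)$. By Proposition~\ref{prop:hyper}(2), each of its elements has the form $f\,\Omega(\omega)$, where $\omega$ vanishes at $p$. The other zero of $\omega$ is $\lambda-r+(m-1)h-p$, and this differs from $q$ since $r$ is general. Hence $f\in I_m(q+mh)$, and this is true even when $p=q$. A second application of Proposition~\ref{prop:hyper}(2) gives $\dim I_m(\dd)_d\le\dim A^{2m}_{d-2m}$.

The result now follows from Lemma~\ref{lem:count}, induction on $m$, and the identity
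\[K_m=\frac{1-t^{2m}}{(1-t)^{2m}}+\frac t{(1-t)^2}\,K_{m-1}.\qedhere\]
\end{proof}

\section{Transforming a Sklyanin hypersurface to a noncommutative \texorpdfstring{$\PP^{2m}$}{P2m}}\label{TRANSFORM}

This section contains the proof of Theorem~\ref{ithm:main}. The following notation remains in force for the rest of the paper.

\begin{notation}\label{not:main}
Let $m\ge1$, $c=m+1$ and $n=2m+2$, and let $\eta,\eta'\in E$ satisfy $n\eta=(n-1)\eta'\ne0$. Choose a parameter $\delta$ with value $\eta'-\eta$, and represent $\eta$ and $\eta'$ by the parameters $(n-1)\delta$ and $n\delta$. Put $h=n\eta=(n-1)\eta'$. Fix $\lambda$ and $r$, write $\iota=\iota_r$, and take
\[Q=Q_n(E,\eta)=\bigoplus_dA^n_d(\lambda),\qquad S=Q_{n-1}(E,\eta')=\bigoplus_dA^{n-1}_d(\lambda-r).\]
Put $s_d=\dim S_d$, which is $\binom{d+2m}{2m}$ for $d\geq0$. Let $0\ne\omega\in\Theta_2(\lambda+mh)$ have zeros $\mu,\mu'$ as in \eqref{omega}. Set $\Omega=\Omega(\omega)$ and $X=Q/\Omega Q$.
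\end{notation}

\begin{definition}\label{def:blowup}
The ring $\wt R=\Bl_r(Q^{(m+1)})$ is the subalgebra of $Q^{(m+1)}$ generated by $VV(r)^m$, and $R=\Bl_r(X^{(m+1)})$ is its image in $X^{(m+1)}$. For an effective divisor $\dd$ of degree two, $\Bl_\dd(S^{(2m+1)})$ is the subalgebra of $S^{(2m+1)}$ generated by $I_m(\dd)_{2m+1}$.
\end{definition}

For $m=1$ these are the blowups of \cite{Ro,RSS2}, up to a translation in the labelling of the points.

\begin{theorem}\label{thm:main}
Let $\dd_\omega$ be the divisor of $\omega(z+r+h)$; it consists of the points $p=\mu-r-h$ and $q=\mu'-r-h$. Then there is a graded isomorphism $Q_{gr}(X^{(m+1)})\to Q_{gr}(S^{(2m+1)})$ that carries $\Bl_r(X^{(m+1)})$ onto $\Bl_{\dd_\omega}(S^{(2m+1)})$.
\end{theorem}

The proof will take four lemmas. We say that elements of $A^n_d(\lambda+2bh)$ and of $A^{n-1}_d(\lambda-r+2bh)$ have \emph{level} $b$. Translation by $2b\eta$, respectively by $2b\eta'$, identifies $Q_d$, respectively $S_d$, with these spaces, and it turns products in $Q$ and $S$ into those of Basic Facts~\ref{facts}(1). The copy of $\Omega$ at level $b$ is $\Omega_b=\Omega(\omega(z-bh))$. We write $f\equiv f'$ for equality in $X$. By Proposition~\ref{prop:hyper}(2), at level $b$ this means that $f-f'\in I_c(\mu+bh)$. So \eqref{gamma} and Corollary~\ref{cor:basis} give
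\begin{equation}\label{inject}
\iota(s)\equiv0\quad\Longrightarrow\quad s=0.
\end{equation}

At each level $b$ fix $v_b\in V\smallsetminus V(r)$. We have $V(r)^mV=VV(r-h)^m$ by Lemma~\ref{lem:monomials}. By that lemma and Corollary~\ref{cor:basis}, both $VV(r)^m$ and $V(r)^mV$ have dimension $s_m+s_{m+1}$. At level $b$ we therefore have direct sums
\begin{equation}\label{direct}
VV(r)^m=v_{b+m}\,\iota(A^{n-1}_m)\oplus\iota(A^{n-1}_{m+1}),\qquad V(r)^mV=\iota(A^{n-1}_m)\,v_b\oplus\iota(A^{n-1}_{m+1}).
\end{equation}

\begin{lemma}\label{lem:FG}
There are unique elements $F_b\in A^{n-1}_m$ of level $b+1$ and $G_b\in A^{n-1}_{m+1}$ of level $b$ such that
\[\Omega_b=\iota(F_b)\,v_b+\iota(G_b).\]
They depend linearly on $\omega$, and $F_b\ne0$. For $j\ge m$,
\begin{equation}\label{rhoF}
\rho_j(F_b)\ \doteq\ \sum_B\Bigl(\prod_{i\in B}T_i\Bigr)\,
\frac{\omega\bigl(\sum_{i\in B}x_i+r-bh\bigr)\prod_{i\in B}\vt(x_i-r-h)}{\prod_{i\in B,\,i'\notin B}\vt(x_i-x_{i'})},
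\end{equation}
where $B$ runs over the subsets of $\{1,\dots,j\}$ of size $m$.
\end{lemma}

\begin{proof}
Let $k_1,\dots,k_m$ be a basis of $\Theta_m(\mu'+bh-r)$, and choose $k_0\in\Theta_c(\mu'+bh)$ with $k_0(r)\ne0$. By Proposition~\ref{prop:hyper}(1),
\[\Omega_b\ \doteq\ \Delta\bigl(\mu+bh;\ k_0,\ \vt(z-r)k_1,\dots,\vt(z-r)k_m\bigr).\]
This tensor lies in $V(r)^{\otimes m}\otimes V$, so existence, uniqueness and linearity follow from \eqref{direct}. Up to a nonzero scalar, $\iota(F_b)$ is obtained by evaluating the rightmost tensor factor at $r$. Thus
\[F_b\ \doteq\ \Delta\bigl(\mu+bh-r;\ \vt(z-r-h)k_1,\dots,\vt(z-r-h)k_m\bigr).\]
Now \eqref{rhoF} follows from Lemma~\ref{lem:minor} and \eqref{FS}, and it shows that $F_b\ne0$.
\end{proof}

\begin{lemma}\label{lem:birational}
The rule $s^{-1}s'\mapsto\iota(s)^{-1}\iota(s')$, for $s\neq0$ and $s'$ of level $0$ and equal degree, defines an isomorphism $D(S)\to D(X)$.
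\end{lemma}

\begin{proof}
Both $S$ and $X$ are domains of polynomial growth, so they are Ore domains. By \eqref{inject} and the multiplicativity of $\iota$, the image of $s^{-1}s'$ is unchanged when $s$ and $s'$ are multiplied on the left by the same nonzero element. Passing to common denominators shows that the rule is a well defined ring homomorphism.

Call a homogeneous element $f$, of any level, \emph{good} if $\iota(s)f\equiv\iota(s')$ for some $s\ne0$ and $s'$. By the Ore condition in $S$, sums and products of good elements are good, and two good elements of the same degree and level admit a common $s$. The elements of $V(r)$ are good, and so is $v_b$ by Lemma~\ref{lem:FG}. Hence every homogeneous element is good, and the homomorphism is surjective.
\end{proof}

Using \eqref{direct}, define a linear map $\Psi_b:VV(r)^m\to A^{n-1}_{2m+1}$ between spaces of level $b$ by
\[\Psi_b(f)=F_{b+m}\,s'-G_{b+m}\,s\qquad\text{for }f=v_{b+m}\,\iota(s)+\iota(s').\]
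By Lemma~\ref{lem:FG},
\begin{equation}\label{Psi}
\iota(F_{b+m})\,f=\iota(\Psi_bf)+\Omega_{b+m}\,\iota(s)\ \equiv\ \iota(\Psi_bf).
\end{equation}

\begin{lemma}\label{lem:image}
The map $\Psi_0$ has kernel $\kk\Omega$ and image $I_m(\dd_\omega)_{2m+1}$.
\end{lemma}

\begin{proof}
Recall that $\Omega\in VV(r)^m$. Since $X$ is a domain, \eqref{inject} and \eqref{Psi} show that the kernel is $\kk\Omega$. So the image has dimension $s_{m+1}+s_m-1$. By Proposition~\ref{prop:twopoint}, this number is an upper bound for $\dim I_m(\dd_\omega)_{2m+1}$. It is therefore enough to prove that $\Psi_0f\in I_m(\dd_\omega)$.

We have $\rho_m(\Omega_m)=0$ by Proposition~\ref{prop:hyper}(3). Hence \eqref{gamma}, \eqref{rhoF} and \eqref{Psi} give
\[\rho_m(\Psi_0f)\ \doteq\ T^{\one}\,\omega(\Sigma+r-mh)\,N,\qquad
N=\prod_{i=1}^m\vt(x_i-r-h)\cdot\bigl(\gamma^{-1}(\rho_mv_m)\,\rho_m(s)+\rho_m(s')\bigr).\]
The pole at $x_i=r$ introduced by $\gamma^{-1}$ cancels, because $\vt(x_i-r-h)T_i=T_i\vt(x_i-r)$. So the coefficients of $N$ are regular away from the shifted diagonals. Since $N$ has degree $m+1$ in the $T_i$, we have $\omega(\Sigma+r-mh)N=N\omega(\Sigma+r+h)$. Thus every coefficient of $\Psi_0f$ vanishes along $\Sigma^*\dd_\omega$.
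\end{proof}

It remains to show that $\Psi_0$ respects products. Fix a member $\Omega'$ of the pencil that is independent of $\Omega$, with copy $\Omega'_b$ at level $b$. It lies in $VV(r)^m$ by Proposition~\ref{prop:hyper}(3).

\begin{lemma}\label{lem:central}
The nonzero element $g=\Psi_0(\Omega')\in S_{2m+1}$ commutes with $D(S)$.
\end{lemma}

\begin{proof}
Put $g_b=\Psi_b(\Omega'_b)$. We write operators with their coefficients on the right and restrict those coefficients to $\Sigma=\mu+bh$. There we have
\[\gamma^{-1}\rho_c(\Omega'_b)\doteq T^{\one}\prod_i\vt(x_i-r)^{-1},\qquad \rho_c(g_b)=\rho_c(F_{b+m})\,\gamma^{-1}\rho_c(\Omega'_b),\]
the second by \eqref{Psi}. Consider the term of \eqref{rhoF} in which $B$ omits $i$. After it is moved past $T^{\one}$, its numerator becomes
\[\omega(\mu+r-x_i)\prod_{l\ne i}\vt(x_l-r)\ \doteq\ \vt(x_i-\nu)\prod_l\vt(x_l-r),\qquad\text{where }\nu=\mu-\mu'+r,\]
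with a constant that does not depend on $i$. Consequently, on $\Sigma=\mu+bh$,
\begin{equation}\label{rhog}
\rho_c(g_b)\doteq T^{2\cdot\one}\,Y,\qquad Y=\sum_{i=1}^cT_i^{-1}\frac{\vt(x_i-\nu)}{\prod_{l\ne i}\vt(x_i-x_l)}.
\end{equation}
Note that $Y$ does not depend on $b$.

Let $s\in\Theta_{n-1}(\lambda-r+2bh)$. We claim that $Y\rho_c(s)=\rho_c(s)Y$ on $\Sigma=\mu+bh$. For $i\ne j$ the coefficients of $T_iT_j^{-1}$ agree, because
\[\vt(x_j-x_i-h)\vt(x_i-x_j)=\vt(x_i-x_j+h)\vt(x_j-x_i).\]
The difference of the constant terms is
\[\sum_i\frac{s(x_i)\,\vt(x_i+h-\nu)}{\prod_{l\ne i}\vt(x_i-x_l)\vt(x_i+h-x_l)}\ -\ \sum_i\frac{s(x_i-h)\,\vt(x_i-\nu)}{\prod_{l\ne i}\vt(x_i-h-x_l)\vt(x_i-x_l)}.\]
Since $h\ne0$ in $E$, this is a constant multiple of the sum of the residues in $z$, with respect to an invariant differential, of
\[\frac{s(z)\,\vt(z+h-\nu)}{\prod_{l=1}^c\vt(z-x_l)\,\vt(z+h-x_l)}.\]
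Here the numerator and the denominator both lie in $\Theta_{2c}(2\mu+2bh-ch)$. For the numerator this uses $\mu+\mu'=\lambda+mh$, and for the denominator it uses $\Sigma=\mu+bh$. So the quotient is a rational function of $z$, its residues add up to zero, and the claim follows.

Since $T^{2\cdot\one}\rho_c(s)=\rho_c(s^{[2h]})T^{2\cdot\one}$, the claim and \eqref{rhog} show that $g_{b+1}s-\beta_b\,s^{[2h]}g_b$ lies in $I_c(\mu+bh)$ for some $\beta_b\in\kk^\times$ independent of $s$. This ideal is zero by Corollary~\ref{cor:basis}. As $2h=2(2m+1)\eta'$, the elements $s$ and $s^{[2h]}$ represent the same element of $S_1$. Regarding each $g_b$ as an element of $S$, we thus have $g_{b+1}s=\beta_b\,sg_b$ for all $s\in S_1$.

By induction there is, for each $d$, a scalar multiple $g'$ of $g_d$ such that $g's=sg$ for all $s\in S_d$. For nonzero $s,s'\in S_d$ we conclude that $s^{-1}s'g=s^{-1}g's'=g\,s^{-1}s'$.
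\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:hyper}(4) and Lemma~\ref{lem:central},
\[Q_{gr}(X^{(m+1)})=D(X)[\Omega'^{\pm1}]\qquad\text{and}\qquad Q_{gr}(S^{(2m+1)})=D(S)[g^{\pm1}]\]
are Laurent polynomial rings in a central variable. So the isomorphism of Lemma~\ref{lem:birational} extends to a graded isomorphism $\Phi$ from the second ring to the first, with $\Phi(g)=\Omega'$. For $f\in VV(r)^m$, equation \eqref{Psi} gives
\[\Phi(g^{-1}\Psi_0f)=\bigl(\iota(F_m)\Omega'\bigr)^{-1}\iota(F_m)f=\Omega'^{-1}f.\]
Hence $\Phi(\Psi_0f)$ is the image of $f$ in $X$. By Lemma~\ref{lem:image}, $\Phi$ maps the generating space of $\Bl_{\dd_\omega}(S^{(2m+1)})$ onto that of $R$. Thus $\Phi^{-1}$ is the required isomorphism.
\end{proof}

\section{A converse result}\label{CONVERSE}

We now prove Proposition~\ref{iprop}. The converse itself is a matter of solving for the parameters.

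\begin{proposition}\label{prop:converse}
Let $S=Q_{2m+1}(E,\eta')$ with $(2m+1)\eta'\ne0$, and let $\dd$ be any effective divisor of degree two. Then $\Bl_\dd(S^{(2m+1)})\cong\Bl_r(X^{(m+1)})$ for some Sklyanin hypersurface $X$ and some $r\in E$.
\end{proposition}

\begin{proof}
Choose $\eta$ with $(2m+2)\eta=(2m+1)\eta'=h$. Write $S=\bigoplus_dA^{2m+1}_d(\lambda')$, and let $\dd$ consist of $p$ and $q$. Put
\[r=\lambda'-p-q+(m-2)h,\qquad\lambda=\lambda'+r,\qquad\mu=p+r+h,\qquad\mu'=q+r+h.\]
Then $\mu+\mu'=\lambda+mh$, so Theorem~\ref{thm:main} applies with $\dd_\omega=\dd$.
\end{proof}

The rings $\Bl_\dd(S^{(2m+1)})$ can therefore be studied on the hypersurface, where the monomials of Lemma~\ref{lem:monomials} are available.

\begin{proposition}\label{prop:noeth}
The rings $\wt R$ and $R$ are noetherian domains, $R=\wt R/\Omega\wt R$, and
\[\dim R_i=s_{ic}+\sum_{a=1}^i\bigl(s_{ic-a}-s_{ic-a-m}\bigr).\]
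\end{proposition}

\begin{proof}
The copy of $\wt R_1$ at level $ic$ is $VV(r+ih)^m$. Repeated use of the identity $V(u+h)V=VV(u)$ now shows, by induction on $i$, that
\begin{equation}\label{Rtilde}
\wt R_i=V^iV(r)^{im}.
\end{equation}
So $\wt R$ has as a basis the $y^a$ with $a$ in the finitely generated monoid
\[C=\{a\in\NN^n:\ c\text{ divides }|a|\text{ and }ca_1\le|a|\}.\]
In particular $\dim\wt R_i=\sum_{a=0}^is_{ic-a}$.

Since $\Omega\in\wt R_1$, we have $\dim R_i\le\dim\wt R_i-\dim\wt R_{i-1}$, and this bound is the stated number. For $m\ge2$ the opposite inequality follows from Lemma~\ref{lem:count} and Proposition~\ref{prop:onepoint}, with no value of $r$ excluded. For $m=1$ the stated number is $1+7i(i+1)/2$. In this case $\rho_1$ kills $\Omega$ and $\Omega'$, so $\dim R_i\ge\dim R_{i-1}+\dim\rho_1(\wt R_i)$. Multiplication of sections of line bundles of degree at least three on $E$ is surjective \cite{Mu}. Hence \eqref{Rtilde} gives $\dim\rho_1(\wt R_i)=7i$ for $i\geq1$, as needed. This proves the formula, and with it the equality $R=\wt R/\Omega\wt R$.

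It remains to prove that $\wt R$ is noetherian. By Basic Facts~\ref{facts}(4) and the equality $V(u)^mV=VV(u-h)^m$, the opposite ring of $\wt R$ is a ring of the same kind. So it is enough to treat graded right ideals.

Suppose first that $\eta$ has finite order $N$. As an element of $Q_1$, the function $y_i(a)$ is determined up to a scalar by its vanishing at the points $r_l+a_lh-2|a|\eta$ with $l\ne i$. These points depend only on $a$ modulo $N$. Hence $y^{a+Nb}\doteq y^a\cdot y^{Nb}$ in $Q$. The elements $y^{Nb}$ with $b\in C$ thus span a subalgebra with finitely many skew-commuting generators, and this subalgebra is noetherian. As $C$ is a finite union of sets $a+NC$, the ring $\wt R$ is a finite right module over it. So $\wt R$ is right noetherian.

In general, choose a finitely generated subring of $\kk$ over which $E$ extends to an elliptic curve and $\eta,\lambda,r$ extend to sections, with $h$ nowhere zero. Let $O$ be a valuation ring of $\kk$ that dominates the localisation of this subring at a maximal ideal. Over the residue field of $O$ the point $\eta$ has finite order, since it is defined over a finite field. The definition of $Q$ makes sense over $O$ and commutes with base change. By Corollary~\ref{cor:basis} and \eqref{Rtilde}, the dimensions of $Q_d$ and $\wt R_i$ are the same on the generic and special fibres. Hence $(Q_O)_d$ is free over $O$, and $(\wt R_O)_i$ is a direct summand of $(Q_O)_{ic}$. The special fibre of $\wt R_O$ is therefore the ring treated in the previous paragraph.

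Let $J$ be a graded right ideal of $\wt R$. Finitely generated torsionfree $O$-modules are free, so $J\cap\wt R_O$ is a direct summand of $\wt R_O$ in each degree. Its reduction is thus a right ideal of the special fibre with the same Hilbert function as $J$. A strictly ascending chain in $\wt R$ gives one in the special fibre, and so it must be finite.
\end{proof}

The number in Proposition~\ref{prop:noeth} is the one found classically by counting forms of degree $i(m+1)$ of multiplicity at least $im$ at $r$, modulo the equation of the hypersurface $Y$ of \eqref{classical}.

\section{Transforming the whole pencil}\label{PENCIL}

Finally, we let $\omega$ vary in $P=\Theta_2(\lambda+mh)$. Let $t_0,t_1$ be linear coordinates on $P$, and regard the elements of $S[t_0,t_1]$ as polynomial maps from $P$ to $S$.

\begin{theorem}\label{thm:pencil}
Let $U$ be the space of linear maps $u:P\to S_{2m+1}$ such that $u(\omega)\in I_m(\dd_\omega)$ for every $\omega\ne0$. Then $\Bl_r(Q^{(m+1)})$ is isomorphic to the subalgebra of $S[t_0,t_1]$ generated by $U$. Evaluation at $\omega$ recovers the isomorphism of Theorem~\ref{thm:main}.
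\end{theorem}

\begin{proof}
For each $\omega\ne0$, the proof of Theorem~\ref{thm:main} gives a homomorphism $\Psi^\omega:\wt R\to S^{(2m+1)}$ that equals $\Psi_0$ in degree one and has kernel $\wt R\cap\Omega(\omega)Q$. By Lemma~\ref{lem:FG}, $\Psi^\omega(f)$ is linear in $\omega$ for $f\in\wt R_1$. As $\wt R$ is generated in degree one, we obtain a graded homomorphism $\Psi:\wt R\to S[t_0,t_1]$. An element of its kernel lies in $I_c(\mu)$ for every $\mu\in E$, and so it is killed by $\rho_c$. By Proposition~\ref{prop:hyper}, $\Psi$ is injective.

It remains to see that $\Psi(\wt R_1)=U$. On the line $\PP(P)$, the map $\Psi$ gives a morphism of vector bundles $\wt R_1\otimes\sO\to S_{2m+1}\otimes\sO(1)$. By Lemma~\ref{lem:image} it has constant rank, its kernel is the tautological bundle $\sO(-1)$, and its image is the subbundle with fibres $I_m(\dd_\omega)_{2m+1}$. The global sections of this subbundle form the space $U$. Since $H^1(\PP^1,\sO(-1))=0$, each of them comes from $\wt R_1$.
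\end{proof}

\end{document}
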